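\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\boxtimes$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A zero-one law for random generators of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
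\maketitle

\section{Introduction}

Let $G$ be a connected real Lie group with a left-invariant Riemannian distance $d$. Given $\vv g=(g_1,\dots,g_k)\in G^k$, let $\Gamma_{\vv g}$ be the subgroup generated by $g_1,\dots,g_k$ and let $B_{\vv g}(n)$ be the set of its elements of word length at most $n$. The tuple $\vv g$ is \emph{Diophantine} if there are $c,\beta>0$ such that
\begin{equation}\label{e:dio}
 d(1,\gamma)\ge c\,\big(\#B_{\vv g}(n)\big)^{-\beta}
 \qquad\text{for all $n\ge1$ and all }\gamma\in B_{\vv g}(n)\setminus\{1\}.
\end{equation}
In 1999, Gamburd, Jakobson and Sarnak \cite{GJS} conjectured that almost every tuple in $\SU(2)$ is Diophantine; see \cite{KR} for a weaker inequality. The same is expected in every semisimple group. It is not true in every Lie group: Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS1} found nilpotent and solvable counterexamples.

A companion problem concerns spectral gaps. Fix a measurable set $\Omega\subset G$ with compact closure and non-empty interior. Following Boutonnet, Ioana and Salehi Golsefidy \cite{BIS}, a subgroup $\Gamma$, acting on $G$ by left translation, has a \emph{local spectral gap} if there are a finite set $S\subset\Gamma$ and $\kappa>0$ such that
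\begin{equation}\label{e:gap}
 \|f\|_{L^2(\Omega)}\le\kappa\sum_{\gamma\in S}\|\gamma f-f\|_{L^2(\Omega)}
 \qquad\text{for all $f\in L^2(G)$ with }\int_\Omega f=0 .
\end{equation}
For compact $G$ and $\Omega=G$ this is the usual spectral gap. In simple groups it holds for dense subgroups with algebraic entries \cite{BG,BS,BIS}. Whether $\Gamma_{\vv g}$ has a spectral gap for almost every $\vv g$ is open even in $\SU(2)$.

In both problems one would first like to know that positive measure implies full measure. This has been proved in the following situations.
\begin{itemize}
\item $G$ is compact and $k\ge3$. The automorphism group of the free group $F_k$ then acts ergodically on $G^k$, by a theorem of Gelander \cite{Ge} that extends work of Goldman \cite{Go} on $\SU(2)$. The application to spectral gaps is due to Fisher \cite{Fi}.
\item $G=\SU(2)$ and $k=2$. Here ergodicity fails. The zero-one law for the spectral gap was obtained recently by Pikhurko and Sakamoto \cite{PS}, using the doubling map.
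\item $G$ is nilpotent. The zero-one law for the Diophantine property follows from \cite{ABRS1,ABRS2}.
\end{itemize}
For non-compact simple groups and $k\ge 3$, Gelander and Minsky \cite{GM} proved ergodicity on the set of tuples for which some proper free factor of $F_k$ already has dense image. However, Minsky \cite{Mi} showed that the action on the set of all dense tuples in $\mathrm{PSL}_2(\mathbb C)$ is not ergodic. We know of no zero-one law for dense tuples in that group, for dense pairs in $\SL_2(\R)$, or for a general solvable group. In this note we prove one for every connected Lie group, every number of generators and every measurable property that passes to subgroups.

The words `null' and `conull' always refer to Haar measure. Put
$$
 \cD=\cD_k(G):=\{\vv g\in G^k:\ \Gamma_{\vv g}\text{ is dense in }G\}.
$$
This is a $G_\delta$ set. If $G$ is semisimple and $k\ge2$ it is open and non-empty \cite{BrG}, and if moreover $G$ is compact it is conull \cite{Ge}. Write $F=F_k$. A \emph{substitution} is a tuple of words $\vv w=(w_1,\dots,w_k)\in F^k$, regarded as a map $G^k\to G^k$. We call it \emph{regular} if the $k\times k$ matrix of exponent sums of the $w_i$ has non-zero determinant. A measurable set $X\subset G^k$ is \emph{hereditary} if, for every regular $\vv w$,
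$$
 \vv w(\vv g)\in X\qquad\text{for almost every }\vv g\in X .
$$

\begin{theorem}\label{t1}
Let $G$ be any connected real Lie group, let $k\ge1$ and let $X\subset G^k$ be hereditary. Then either $X\cap\cD$ is null or $X$ is conull in $G^k$.
\end{theorem}

\begin{corollary}\label{c1}
For any $G$ and $k$, either almost every tuple in $G^k$ is Diophantine or almost no tuple in $\cD$ is.
\end{corollary}

\begin{corollary}\label{c2}
For any $G$ and $k$, either $\Gamma_{\vv g}$ has a local spectral gap for almost every $\vv g\in\cD$ or it has one for almost no $\vv g\in G^k$.
\end{corollary}

These results do not decide which alternative holds, so the two problems above remain open. They reduce each of them to finding a set of dense tuples of positive measure. In \S\ref{further} we also obtain a law in which some of the generators are fixed arbitrarily.

\section{Auxiliary results}

The four lemmas of this section make no reference to words. The first is classical; it is the case $l=2$, $\vv s=\vv 0$ of \cite[Lemma~2]{BV}.

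\begin{lemma}\label{l1}
A measurable subset $Y$ of a torus with $2Y\subset Y$ is null or conull.
\end{lemma}

It suffices that $2y\in Y$ for almost every $y\in Y$, since we may discard the null set of points whose forward orbit leaves $Y$.

Density points are preserved by $C^1$ diffeomorphisms, so the next lemma applies on any manifold.

\begin{lemma}\label{l2}
Let $S,Y\subset\R^r$ be measurable and let $x$ be a density point of $S$. Suppose that $\Psi_n\to\Psi$ in the $C^1$ topology on a neighbourhood $U$ of $x$, that $D\Psi(x)$ is invertible, and that $\Psi_n(S\cap U)\subset Y$ for all $n$. Then $\Psi(x)$ is not a density point of $\R^r\setminus Y$.
\end{lemma}

\pf On a small ball around $x$ the derivatives $D\Psi_n$ are uniformly close to $D\Psi(x)$ for large $n$. Hence these $\Psi_n$ are bi-Lipschitz on that ball with a common constant $L$. Given a small $t>0$, choose a large $n$ with $|\Psi_n(x)-\Psi(x)|<t$. Then
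$$
 \Psi_n\big(S\cap B(x,t)\big)\subset Y\cap B\big(\Psi(x),(L+1)t\big),
$$
and the set on the left has measure at least $\frac12L^{-r}|B(x,t)|$. Thus $Y$ has positive lower density at $\Psi(x)$. \done

Let $M$ be a connected Lie group with Lie algebra $\fm$, and let $\vv1$ be the identity of $M^k$. For a $C^1$ map $\phi$ from a neighbourhood of $\vv1$ to $M$, let
$$
 \delta\phi\in E:=\mathrm{Hom}(\fm^k,\fm)
$$
be the differential at $\vv1$ of $\vv m\mapsto\phi(\vv m)\phi(\vv1)^{-1}$. For pointwise products we have
\begin{equation}\label{e:coc}
 \delta(\phi\psi)=\delta\phi+\Ad(\phi(\vv1))\,\delta\psi .
\end{equation}
Let $\cG$ be a group of smooth maps $M^k\to M$ under pointwise multiplication. A \emph{limit} of $\cG$ is a map that, on some neighbourhood of $\vv1$, is the $C^1$ limit of a sequence in $\cG$. Products and inverses of limits are limits. We call $\cG$ \emph{flexible} if, for each $\varepsilon>0$, every $h\in M$ sufficiently close to $1$ can be written as $h=\phi(\vv1)$ for a limit $\phi$ with $|\delta\phi|<\varepsilon$.

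The proof of the following lemma is the Solovay--Kitaev iteration (see \cite{DN}), carried out with control of first derivatives. The idea of obtaining ergodicity from maps that accumulate at the identity is familiar from the theory of pseudogroups; see for example Loray and Rebelo \cite{LR}.

\begin{lemma}\label{l3}
If $[\fm,\fm]=\fm$ and $\{\phi(\vv1):\phi\in\cG\}$ is dense in $M$, then $\cG$ is flexible.
\end{lemma}

\pf Fix a Euclidean norm on $\fm$ and a chart of $M^k$ that sends $\vv1$ to $0$. For small $X,Y\in\fm$ put
$$
 X*Y:=\log(\exp X\exp Y),\qquad \langle X,Y\rangle:=X*Y*(-X)*(-Y).
$$
Let $U$ be the closed ball around $0$ of radius $\lambda$, to be chosen last. Equip $C^1(U,\fm)$ with the complete norm
$$
 \|f\|:=\sup\nolimits_U|f|+\lambda\sup\nolimits_U|Df| .
$$
Each of $X*Y-X-Y$ and $\langle X,Y\rangle$ is smooth and vanishes when $X=0$ or $Y=0$. So each is $O(|X||Y|)$, with partial derivatives $O(|Y|)$ in $X$ and $O(|X|)$ in $Y$. Hence there are $K,\rho>0$, \emph{independent of $\lambda$}, such that
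\begin{equation}\label{e:bch}
 \|f*f'-f-f'\|\le K\|f\|\|f'\|,\qquad \|\langle f,f'\rangle\|\le K\|f\|\|f'\|
\end{equation}
whenever $\|f\|,\|f'\|\le\rho$. It follows by induction that if $\sigma:=\sum_i\|f_i\|\le\min\{\rho/2,1/(2K)\}$, then the partial products $P_0=0$ and $P_i=f_1*\dots*f_i$ satisfy
\begin{equation}\label{e:prod}
 \|P_i-P_{i-1}\|\le2\|f_i\|,\qquad \|P_i\|\le2\sigma,\qquad
 \|P_i-(f_1+\dots+f_i)\|\le2K\sigma^2 .
\end{equation}
These estimates apply in particular to constant maps.

Let $\cW$ be the set of $f\in C^1(U,\fm)$ for which $\exp f$ is the restriction of an element of $\cG$. We will choose $\eta\in(0,1)$, a large integer $j_0$ and $\lambda$ so that the following holds for every $j\ge j_0$.
\begin{quote}
$(\mathrm S_j)$\quad For every $Z\in\fm$ with $|Z|\le2^{-j}$ there is $f\in\cW$ with $|f(0)-Z|\le2^{-j-2}$ and $\|f\|\le\eta\,2^{-j/2}$.
\end{quote}
Throughout, $j_0$ is so large that (\ref{e:bch}) and (\ref{e:prod}) apply wherever we use them, and $2^{j_0}\ge 8K$.

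First we show how these statements combine. Suppose that $j\ge j_0$, that $(\mathrm S_j),\dots,(\mathrm S_{j+q-1})$ hold and that $|Z|\le2^{-j}$. Put $Z_j:=Z$. Given $Z_i$ with $|Z_i|\le2^{-i}$, take $f_i$ from $(\mathrm S_i)$ and put $Z_{i+1}:=(-f_i(0))*Z_i$. Then
$$
 |Z_{i+1}|\le2^{-i-2}+2K4^{-i}\le2^{-i-1}.
$$
The product $f:=f_j*\dots*f_{j+q-1}$ lies in $\cW$ and $f(0)*Z_{j+q}=Z$. By (\ref{e:bch}) and (\ref{e:prod}),
\begin{equation}\label{e:ref}
 |f(0)-Z|\le2^{1-j-q},\qquad\|f\|\le7\eta\,2^{-j/2}.
\end{equation}

Let $e_1,\dots,e_n$ be a basis of $\fm$. The linear map $(Y_i)\mapsto\sum_i[e_i,Y_i]$ is onto $\fm$. After rescaling, we find an integer $b\ge0$ such that every $Z\in\fm$ can be written as
\begin{equation}\label{e:perf}
 Z=\sum_{i=1}^n[X_i,Y_i]\qquad\text{with}\qquad|X_i|,|Y_i|\le2^b|Z|^{1/2}.
\end{equation}
Let $q\ge1$ be a further constant and put $j_1:=2(j_0+b+q)$. Suppose that $j\ge j_1$ and that $(\mathrm S_i)$ holds for $j_0\le i<j$. We deduce $(\mathrm S_j)$.

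Let $|Z|\le2^{-j}$ and put $l:=\lfloor j/2\rfloor-b$, so that $l\ge j_0$ and $l+q\le j$. The vectors in (\ref{e:perf}) have norm at most $2^{-l}$. By (\ref{e:ref}) there are $f_i,f_i'\in\cW$, of norm at most $7\eta\,2^{-l/2}$, whose values at $0$ are within $2^{1-l-q}$ of $X_i$ and $Y_i$ respectively. Put
$$
 f:=\langle f_1,f_1'\rangle*\dots*\langle f_n,f_n'\rangle\in\cW .
$$
By (\ref{e:bch}) and (\ref{e:prod}), $\|f\|\le98nK\eta^22^{-l}$. The values $f_i(0)$ and $f_i'(0)$ have norm at most $2^{1-l}$, and $\langle X,Y\rangle=[X,Y]+O((|X|+|Y|)^3)$. Applying (\ref{e:prod}) to the values at $0$, we get $f(0)=Z+O(2^{-2l-q}+2^{-3l})$. Thus
$$
 \|f\|\le C\eta^2\,2^{-j/2},\qquad|f(0)-Z|\le C\,(2^{-q}+2^{-j_0})\,2^{-j},
$$
where $C>1$ depends only on $M$ and the norm on $\fm$. Choose $\eta:=1/C$. Then choose $q$ and $j_0$ so large that $C(2^{-q}+2^{-j_0})\le\frac14$ and $3\cdot2^{-j_0/2}\le\eta$. With these choices $(\mathrm S_j)$ follows.

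It remains to arrange $(\mathrm S_j)$ for $j_0\le j<j_1$. By density, for each such $j$ there are finitely many $\phi\in\cG$, with $|\log\phi(0)|\le2^{1-j}$, such that every $Z$ with $|Z|\le2^{-j}$ is within $2^{-j-2}$ of one of the vectors $\log\phi(0)$. For a fixed $\phi$ we have $\|\log\phi\|\to|\log\phi(0)|$ as $\lambda\to0$. So we can choose $\lambda$ such that each of these finitely many maps satisfies $\|\log\phi\|\le3\cdot2^{-j}\le\eta\,2^{-j/2}$. This proves $(\mathrm S_j)$ for all $j\ge j_0$.

Finally, let $j\ge j_0$ and $|Z|\le2^{-j}$, and continue the construction leading to (\ref{e:ref}) indefinitely. By (\ref{e:prod}) the partial products converge in $C^1(U,\fm)$. Their limit $f$ satisfies $f(0)=Z$ and $|Df(0)|\le7\lambda^{-1}2^{-j/2}$. Now $\exp f$ is a limit of $\cG$, the number $\lambda$ is fixed and $j$ is arbitrary. Hence $\cG$ is flexible. \done

The last lemma shows that a flexible group carries a single density point to almost every point of $M^k$.

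\begin{lemma}\label{l4}
Let $\cG$ be flexible. Let $\Theta=(\Theta_1,\dots,\Theta_k):M^k\to M^k$ be smooth, with $\Theta(\vv1)=\vv1$ and with invertible differential at $\vv1$. Let $S,Y\subset M^k$ be measurable and let $\vv1$ be a density point of $S$. Suppose that
$$
 (\phi_1\Theta_1,\dots,\phi_k\Theta_k)(S)\subset Y\qquad\text{for all }\phi_1,\dots,\phi_k\in\cG,
$$
where the products are pointwise. Then $Y$ is conull in $M^k$.
\end{lemma}

\pf The values at $\vv1$ of the limits of $\cG$ form a subgroup that contains a neighbourhood of $1$. Since $M$ is connected, this subgroup is $M$. Put
$$
 \cV:=\{\delta\phi:\ \phi\text{ is a limit with }\phi(\vv1)=1\}.
$$
By (\ref{e:coc}), $\cV$ is an additive subgroup of $E$. It is invariant under $\Ad(M)$, because $\delta(\psi\phi\psi^{-1})=\Ad(\psi(\vv1))\,\delta\phi$ when $\phi(\vv1)=1$. Also by (\ref{e:coc}), for each $h\in M$ the differentials $\delta\phi$ of the limits with $\phi(\vv1)=h$ form exactly one coset of $\cV$.

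Let $V$ be the real span of $\cV$, and let $c(h)\in E/V$ be the image of this coset. Then $c(hh')=c(h)+\Ad(h)c(h')$, so $h\mapsto(c(h),h)$ is a homomorphism from $M$ to the Lie group $(E/V)\rtimes M$. By flexibility it is continuous at $1$. It is therefore continuous, and hence real analytic. Composing $c$ with a linear section $E/V\to E$, we obtain an analytic map $\tilde c:M\to E$ with $\tilde c(1)=0$.

For $\vv h\in M^k$ and $\vv v\in V^k$, let $\Delta(\vv h,\vv v)$ be the determinant of the endomorphism of $\fm^k$ with components
$$
 \tilde c(h_i)+v_i+\Ad(h_i)\,\delta\Theta_i\qquad(1\le i\le k).
$$
The function $\vv h\mapsto\Delta(\vv h,\vv0)$ is analytic on the connected manifold $M^k$ and is non-zero at $\vv1$. So it is non-zero almost everywhere. Fix $\vv h$ with $\Delta(\vv h,\vv0)\neq0$.

Let each $\phi_i$ range over the limits with $\phi_i(\vv1)=h_i$, and put $\Psi:=(\phi_1\Theta_1,\dots,\phi_k\Theta_k)$. Then $\Psi(\vv1)=\vv h$. By (\ref{e:coc}), the Jacobian of $\Psi$ at $\vv1$ in right-invariant frames is $\Delta(\vv h,\vv v)$, where $\vv v$ ranges over a full coset of $\cV^k$ in $V^k$. As $\cV$ contains a basis of $V$, this coset contains a translate of a lattice in $V^k$. The non-zero polynomial $\Delta(\vv h,\cdot)$ cannot vanish identically on it. So we can choose the $\phi_i$ such that $D\Psi(\vv1)$ is invertible.

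Near $\vv1$, the map $\Psi$ is a $C^1$ limit of maps that send $S$ into $Y$. By Lemma~\ref{l2}, $\vv h$ is not a density point of $M^k\setminus Y$. This holds for almost every $\vv h$, so $M^k\setminus Y$ is null by the Lebesgue density theorem. \done

\section{Proof of Theorem \ref{t1}}

Regular substitutions are closed under composition. The differential of a substitution at the identity of $G^k$ is given by its matrix of exponent sums. Thus, for regular $\vv w$, the critical points form a proper analytic subset of $G^k$, which is null. Consequently
\begin{equation}\label{e:null}
 \text{images and preimages of null sets under regular substitutions are null.}
\end{equation}
For a compact set $A\subset G^k$ put
$$
 A^*:=\bigcup_{\vv w\text{ regular}}\vv w(A).
$$
This set is $\sigma$-compact, contains $A$, and is mapped into itself by every regular substitution.

Suppose that $X$ is hereditary and $X\cap\cD$ has positive measure. After removing countably many null sets, we find a compact set $A\subset X\cap\cD$ of positive measure with $A^*\subset X$. So Theorem~\ref{t1} for a given group follows from the next statement for the same group.

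\begin{theorem}\label{t2}
If $A\subset\cD$ is compact and has positive measure, then $A^*$ is conull in $G^k$.
\end{theorem}

\subsection{Proof of Theorem \ref{t2}}

We use induction on $\dim G$, the trivial group being obvious. We need two standard facts about a measurable subset $Y$ of a Lie group. First, the set of $x$ for which $xY\setminus Y$ is null is closed, since translation is continuous in $L^1_{\rm loc}$. Second, if this set contains a closed normal subgroup, then $Y$ agrees up to a null set with the preimage of a measurable subset of the quotient.

\bigskip

\noindent\textbf{The abelian case.} Write $G=\R^a\times\T^b$ additively. Since $\cD\neq\emptyset$, we have $k-1\ge a$. So for almost every $(g_2,\dots,g_k)$ the projections of these elements span $\R^a$. Fix such a tuple, and let $L$ be the closure of the group that it generates. Then $G/L$ is a torus, possibly trivial. Put
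$$
 Y:=\{g\in G:\ (g,g_2,\dots,g_k)\in A^*\}.
$$
The substitutions that replace $g_1$ by $g_1\pm g_j$ with $j\ge2$, or by $2g_1$, are regular. Hence $Y\pm g_j\subset Y$ and $2Y\subset Y$. By the first inclusions, $Y$ is up to a null set the preimage of a set $Y'\subset G/L$. By the last, $2y\in Y'$ for almost every $y\in Y'$. Lemma~\ref{l1} shows that $Y$ is null or conull.

Thus $A^*$ is invariant, up to null sets, under all translations of the first coordinate. The same holds for the other coordinates. As $A^*$ has positive measure, it is conull.

\bigskip

\noindent\textbf{The non-abelian case: a flexible normal subgroup.} Connected Lie subgroups of $G$ need not be closed, and we always give them their own Lie group topology. Recall that a smooth map into $G$ with values in such a subgroup is smooth as a map into the subgroup. Recall also that the commutator subgroup of two normal connected Lie subgroups is the connected Lie subgroup corresponding to the bracket of their Lie algebras; see \cite[Chapter III, \S\S6 and 9]{Bo}.

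In particular, the terms $G^{(j)}$ of the derived series are connected Lie subgroups with Lie algebras $\fg^{(j)}$. The commutator map $G^{(j)}\times G^{(j)}\to G^{(j+1)}$ is continuous and its values generate $G^{(j+1)}$. By induction on $j$,
\begin{equation}\label{e:dense}
 \{u(\vv g):u\in F^{(j)}\}=\Gamma_{\vv g}^{(j)}\ \text{ is dense in }G^{(j)}\qquad\text{for every }\vv g\in\cD .
\end{equation}

We claim that there are a normal connected Lie subgroup $M\neq\{1\}$ of $G$ and a subgroup $W\subset[F,F]$, whose words take all their values in $M$, such that
$$
 \cG_{\vv g}:=\{\vv m\mapsto u(\vv m\vv g):\ u\in W\}
$$
is a flexible group of maps $M^k\to M$ for every $\vv g\in\cD$.

If $G$ is not solvable, choose $s\ge1$ with $\fg^{(s)}=\fg^{(s+1)}\ne0$ and take $M:=G^{(s)}$ and $W:=F^{(s)}$. The claim follows from (\ref{e:dense}) and Lemma~\ref{l3}.

If $G$ is solvable, let $N=G^{(s)}$ be the last non-trivial term of the derived series, with Lie algebra $\fn$. Then $s\ge1$ and $N$ is abelian. Suppose first that $N$ is central, and take $M:=N$ and $W:=F^{(s)}$. A word $u\in W$ has zero exponent sums, so $u(\vv m\vv g)=u(\vv g)$. By (\ref{e:dense}) every constant map is a limit of $\cG_{\vv g}$, and the claim follows.

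Suppose now that $N$ is not central. Take $M:=[G,N]\subset N$ and $W:=[F,F^{(s)}]$, so that $\fm=[\fg,\fn]$. By (\ref{e:dense}) there are $u_1,\dots,u_r\in F^{(s)}$ and smooth $\fn$-valued maps $z_1,\dots,z_r$, defined near $\vv1\in M^k$, such that $u_j(\vv m\vv g)=\exp z_j(\vv m)$ and the $z_j(\vv1)$ form a basis of $\fn$. For $v\in F$ we have $v(\vv m\vv g)\in Mv(\vv g)$, and $M$ acts trivially on $\fn$. Therefore, for $q\ge1$,
$$
 (vu_jv^{-1}u_j^{-1})^q(\vv m\vv g)=\exp\Big(q\big(\Ad(v(\vv g))-1\big)z_j(\vv m)\Big).
$$
The argument of the exponential lies in $\fm$, since $G$ acts trivially on $\fn/\fm$. Given $Y\in\fg$, we can choose $v=v_q$ with $v_q(\vv g)$ so close to $\exp(Y/q)$ that $q(\Ad(v_q(\vv g))-1)\to\ad Y$ as $q\to\infty$. Hence $\exp[Y,z_j]$ is a limit of $\cG_{\vv g}$. Taking products, so is
$$
 \phi:=\exp\sum_{j=1}^r[Y_j,z_j]\qquad\text{for any }Y_1,\dots,Y_r\in\fg .
$$
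The linear map $(Y_j)\mapsto\sum_j[Y_j,z_j(\vv1)]$ is onto $\fm$. So every element of $M$ close to $1$ is $\phi(\vv1)$ for some small $Y_1,\dots,Y_r$, and then $\delta\phi$ is small. This proves the claim.

\bigskip

\noindent\textbf{The non-abelian case: passage to the quotient.} For $\vv g\in G^k$ put
$$
 S_{\vv g}:=\{\vv m\in M^k:\ \vv m\vv g\in A\}.
$$
Let $A_0$ be the Borel set of $\vv g\in A$ for which $\vv1$ is not a density point of $S_{\vv g}$. We have $S_{\vv m\vv g}=S_{\vv g}\vv m^{-1}$. So, for each $\vv g$, the set $\{\vv m:\vv m\vv g\in A_0\}$ consists of the points of $S_{\vv g}$ that are not density points, and is null in $M^k$. By Fubini's theorem on $M^k\times G^k$, the set $A_0$ is null. Enlarge $A_0$ by the critical points of all regular substitutions; it remains null.

Let $\vv g\in A\setminus A_0$, let $\vv w$ be regular and put $\vv h:=\vv w(\vv g)$. Since $M$ is normal,
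$$
 \Theta(\vv m):=\vv w(\vv m\vv g)\,\vv h^{-1}
$$
defines a smooth map $M^k\to M^k$ that fixes $\vv1$. As $\vv g$ is not a critical point of $\vv w$, the differential of $\Theta$ at $\vv1$ is injective, and hence invertible. For $u_1,\dots,u_k\in W$ the substitution $(u_1w_1,\dots,u_kw_k)$ is regular, because $W\subset[F,F]$, and so it maps $A$ into $A^*$. Thus the hypotheses of Lemma~\ref{l4} hold with
$$
 \cG=\cG_{\vv g},\qquad S=S_{\vv g},\qquad Y=\{\vv m\in M^k:\ \vv m\vv h\in A^*\}.
$$
It follows that $\vv m\vv h\in A^*$ for almost every $\vv m\in M^k$.

By (\ref{e:null}), almost every $\vv h\in A^*$ arises in this way. By Fubini's theorem, $\vv mA^*\setminus A^*$ is null for almost every $\vv m\in M^k$. It is then null for every $\vv m\in\overline M^{\,k}$, where $\overline M$ is the closure of $M$ in $G$. Let $H:=G/\overline M$ and let $\pi:G^k\to H^k$ be the projection. We conclude that $A^*$ agrees up to a null set with $\pi^{-1}(X')$ for some measurable $X'\subset H^k$.

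The map $\pi$ commutes with substitutions, and a measurable subset of $H^k$ is null exactly when its preimage is null. By (\ref{e:null}), $X'$ is therefore hereditary. The preimage of $X'\cap\cD_k(H)$ contains almost all of $A$, so $X'\cap\cD_k(H)$ has positive measure. Since $\dim H<\dim G$, Theorem~\ref{t1} holds for $H$. Hence $X'$ is conull, and so is $A^*$. \done

\subsection{Proofs of the corollaries}

\noindent\textbf{Corollary \ref{c1}.} Call $\vv g$ \emph{generic} if every word that is trivial at $\vv g$ is trivial on all of $G^k$. By analyticity almost every tuple is generic. For generic $\vv g$ the number $b(n):=\#B_{\vv g}(n)$ does not depend on $\vv g$, and $b(n+n')\le b(n)b(n')$.

Let $\vv w$ be a regular substitution whose words have length at most $L$. By (\ref{e:null}), both $\vv g$ and $\vv h=\vv w(\vv g)$ are generic for almost every $\vv g$. We have $B_{\vv h}(n)\subset B_{\vv g}(Ln)$ and $b(Ln)\le b(n)^L$. So if such a $\vv g$ satisfies (\ref{e:dio}) with exponent $\beta$, then $\vv h$ satisfies it with exponent $L\beta$. The Borel set of Diophantine tuples is thus hereditary, and Theorem~\ref{t1} applies. \done

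\noindent\textbf{Corollary \ref{c2}.} For a fixed $\kappa$ and a fixed finite set of words, (\ref{e:gap}) is a closed condition on $\vv g$. Hence the set $X$ of $\vv g$ for which $\Gamma_{\vv g}$ has no local spectral gap is a $G_\delta$ set. If a group has no local spectral gap, then neither does any of its subgroups. So $X$ is hereditary, and Theorem~\ref{t1} applies. \done

\section{Further results and questions}\label{further}

\noindent\textbf{The hypotheses of Theorem \ref{t1}.} The set $\cD$ cannot be replaced by $G^k$. In $\SL_2(\R)$ with $k\ge2$, the tuples that generate discrete groups form a hereditary set. It contains the open set of Schottky tuples and misses the open set $\cD$. Invariance under automorphisms of $F$ alone is not enough either: in $\SU(2)$ the trace of $g_1g_2g_1^{-1}g_2^{-1}$ is invariant under $\mathrm{Aut}(F_2)$.

\bigskip

\noindent\textbf{Subgroups of a random dense group.} A dense subgroup contains a $k$-tuple from every non-empty open subset of $G^k$. For a random dense subgroup, any given set of positive measure will do.

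\begin{corollary}\label{c3}
Let $B\subset G^k$ have positive measure. Then $(\Gamma_{\vv g})^k\cap B\neq\emptyset$ for almost every $\vv g\in\cD$.
\end{corollary}

\pf We may take $B$ compact. The Borel set $\{\vv g:(\Gamma_{\vv g})^k\cap B=\emptyset\}$ is hereditary. It is disjoint from $B$, so it is not conull. By Theorem~\ref{t1} it meets $\cD$ in a null set. \done

When $\dim G>0$ there is no such statement for $B\subset G^{k+1}$, since the images of all word maps $G^k\to G^{k+1}$ together form a null set.

\bigskip

\noindent\textbf{Fixed generators.} For perfect groups the law survives when any number of generators are prescribed. Given a countable subgroup $\Lambda\subset G$, let $\cD_\Lambda$ be the set of $\vv g\in G^k$ for which the group $\langle\Lambda,\vv g\rangle$ generated by $\Lambda$ and $\vv g$ is dense.

\begin{theorem}\label{t3}
Suppose that $[\fg,\fg]=\fg$ and $k\ge1$. Let $X\subset G^k$ be measurable, with $\langle\Lambda,\vv g\rangle^k\subset X$ for every $\vv g\in X$. Then either $X\cap\cD_\Lambda$ is null or $X$ is conull in $G^k$.
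\end{theorem}

\pf If $X\cap\cD_\Lambda$ is not null, choose a density point $\vv g$ of $X$ that lies in $\cD_\Lambda$. Take $M=G$, and let $\cG$ consist of the maps $\vv m\mapsto u(\vv m\vv g)$, where $u$ is a word in $k$ letters with constants from $\Lambda$. By Lemma~\ref{l3} this group is flexible. Now apply Lemma~\ref{l4} with $\Theta$ the identity map and $S=Y=X\vv g^{-1}$. \done

For example, fix any finite set of elements of $\SU(n)$ and let $\Lambda$ be the group that they generate. Then $\langle\Lambda,g\rangle$ has a spectral gap either for almost every $g\in\cD_\Lambda$ or for almost no $g$. For $\SU(2)$ this gives a zero-one law in the second generator for \emph{every} choice of the first.

\begin{question}
Does Theorem~\ref{t3} hold for every connected Lie group?
\end{question}

\medskip

\noindent\textbf{The number of generators.} Let $G$ be compact and semisimple. If almost every $k$-tuple generates a group with a spectral gap, then so does almost every $(k+1)$-tuple. By Corollary~\ref{c2} there is therefore a threshold $k_0(G)\in\{2,3,\dots,\infty\}$ such that, for $k\ge2$, the probability of a spectral gap is $0$ when $k<k_0(G)$ and $1$ when $k\ge k_0(G)$. One expects that $k_0(G)=2$.

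\begin{question}
Can one show that $k_0(G)\in\{2,\infty\}$?
\end{question}

{\small
\begin{thebibliography}{99}

\bibitem{ABRS1} M.~Aka, E.~Breuillard, L.~Rosenzweig and N.~de Saxc\'e, \emph{Diophantine properties of nilpotent Lie groups}, Compos. Math. 151 (2015), 1157--1188.

\bibitem{ABRS2} M.~Aka, E.~Breuillard, L.~Rosenzweig and N.~de Saxc\'e, \emph{Diophantine approximation on matrices and Lie groups}, Geom. Funct. Anal. 28 (2018), 1--57.

\bibitem{BS} Y.~Benoist and N.~de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. 205 (2016), 337--361.

\bibitem{BV} V.~Beresnevich and S.~Velani, \emph{A note on zero-one laws in metrical Diophantine approximation}, Acta Arith. 133 (2008), 363--374.

\bibitem{Bo} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{BG} J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\SU(2)$}, Invent. Math. 171 (2008), 83--121.

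\bibitem{BIS} R.~Boutonnet, A.~Ioana and A.~Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. 208 (2017), 715--802.

\bibitem{BrG} E.~Breuillard and T.~Gelander, \emph{On dense free subgroups of Lie groups}, J. Algebra 261 (2003), 448--467.

\bibitem{DN} C.~M.~Dawson and M.~A.~Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006), 81--95.

\bibitem{Fi} D.~Fisher, \emph{$\mathrm{Out}(F_n)$ and the spectral gap conjecture}, Int. Math. Res. Not. (2006), Art. ID 26028.

\bibitem{GJS} A.~Gamburd, D.~Jakobson and P.~Sarnak, \emph{Spectra of elements in the group ring of $\SU(2)$}, J. Eur. Math. Soc. 1 (1999), 51--85.

\bibitem{Ge} T.~Gelander, \emph{On deformations of $F_n$ in compact Lie groups}, Israel J. Math. 167 (2008), 15--26.

\bibitem{GM} T.~Gelander and Y.~Minsky, \emph{The dynamics of $\mathrm{Aut}(F_n)$ on redundant representations}, Groups Geom. Dyn. 7 (2013), 557--576.

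\bibitem{Go} W.~M.~Goldman, \emph{An ergodic action of the outer automorphism group of a free group}, Geom. Funct. Anal. 17 (2007), 793--805.

\bibitem{KR} V.~Kaloshin and I.~Rodnianski, \emph{Diophantine properties of elements of $\mathrm{SO}(3)$}, Geom. Funct. Anal. 11 (2001), 953--970.

\bibitem{LR} F.~Loray and J.~C.~Rebelo, \emph{Minimal, rigid foliations by curves on $\mathbb{CP}^n$}, J. Eur. Math. Soc. 5 (2003), 147--201.

\bibitem{Mi} Y.~Minsky, \emph{On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\mathbb C)$ characters}, Israel J. Math. 193 (2013), 47--70.

\bibitem{PS} O.~Pikhurko and K.~Sakamoto, \emph{A zero-one law for the spectral gap property of pairs in $\SU(2)$}, arXiv:2603.17869 (2026).

\end{thebibliography}
}

\end{document}
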